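\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Dir}{\slashed{D}_s}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}\newcommand{\Rho}{\mathsf P}
\newcommand{\ii}{\mathrm i}\newcommand{\pa}{\partial}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}
\title{Higher symmetries of the symplectic Dirac operator on curved projective surfaces}
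\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, in all orders, the algebra of higher symmetries of the symplectic Dirac operator $\Dir$ on an arbitrary projective surface. For an analytic structure it is the algebra of holomorphic differential operators on half-forms on the twistor space. We find all second order symmetries, and give generators and relations for the algebra of the submaximally symmetric surface. We construct surfaces whose first non-scalar symmetry has any prescribed odd order, and surfaces where the BGG equations for the symbols have solutions in infinitely many degrees although all symmetries are scalar. The twistor description also holds for the Yamabe operator on every anti-self-dual four-manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

Once an algebra has been realized by the symmetries of a differential operator on a homogeneous space, it is natural to ask what becomes of it when the space is curved. The operator often survives, but the Lie algebra which generated its symmetries does not. We answer this question for the symplectic Dirac operator $\Dir$ in dimension two. What survives is a sheaf of differential operators on the space of geodesics, and the symmetries are its sections.

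Eastwood \cite{eas} determined the higher symmetries of the Laplacian in conformally flat geometry, and other invariant operators have been treated since, see \cite{ls} and its references. The first order symmetries and the projective invariance of $\Dir$ were found in \cite{bhs,hks}. Somberg and \v{S}ilhan \cite{ss} proved that on a flat projective surface the symbols of symmetries are exactly the solutions of certain first BGG equations. They identified the symmetry algebra with a primitive quotient of $U(\fsl_3)$ attached to the minimal nilpotent orbit. They left the curved case open, expecting order two to be tractable. The closest curved result known to us is also of order two. Michel, Radoux and \v{S}ilhan \cite{mrs} found the obstruction to lifting a conformal Killing $2$-tensor to a symmetry of the Yamabe operator, and showed that it can be non-zero.

Our starting point is that, in a suitable representation of the symplectic Clifford algebra, $\Dir$ is the geodesic spray acting on half-densities. This solves the curved problem in every order, and leads to algebras unlike the flat one. Several tools are borrowed. The representation is an instance of Beilinson--Bernstein localization \cite{bb} on $\mathbb P^1$. The twistor space of a projective surface is described in \cite{hi2}, and its relation to projective vector fields in \cite{fl}. Our treatment of order two is modelled on \cite{mrs}. The use of the Penrose kernel as a bimodule in Section \ref{s:asd} follows an idea of D'Agnolo and Schapira \cite{ds}.

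\section{Summary of the results}

Let $M$ be a connected surface with a projective structure $[\nabla]$ and a metaplectic structure. We choose a connection in the class preserving an area form $\omega$, and use $\omega$ to trivialize densities and to move indices. The Schouten tensor is $\Rho_{ab}$, and $Y_{abc}=2\nabla_{[a}\Rho_{b]c}$ is the Cotton tensor. All operators have complex coefficients.

Let $W$ be the bundle of symplectic Clifford algebras. As in \cite{ss}, we consider the algebra $\cR$ of differential operators on symplectic spinors with coefficients in $W$. It contains $\Dir=\gamma^a\nabla_a$. An operator $U\in\cR$ is a \emph{symmetry} if $\Dir U\in\cR\Dir$, and it is \emph{trivial} if $U\in\cR\Dir$. Symmetries modulo trivial ones form an algebra $\cA$, filtered by order.

Let $\cK_k$ be the kernel of the first BGG operator
\[
\Phi_k(\sigma)=\nabla_{(a_0}\cdots\nabla_{a_k}\sigma_{b_1\dots b_k)}+\text{lower order terms}
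\]
on sections of $S^kTM$, see Section \ref{s:spray}, and put $\cK=\bigoplus_k\cK_k$. For germs at a point of a flat surface, $\gr\cA=\cK$ and $\dim\cK_k=(k+1)^3$ by \cite{ss}.

Suppose that the structure is real-analytic and fix $o\in M$. The complex geodesics passing near $o$ form a germ $Z$ of a complex surface along the rational curve of geodesics through $o$. This is the \emph{twistor space}. We write $\cD_Z^{1/2}$ for the sheaf of holomorphic differential operators on half-forms, that is, on a local square root of the canonical bundle $K_Z$.

\begin{theorem}\label{t:main}
(i) On any smooth projective surface, $\cA$ is isomorphic to the algebra of transverse operators of the geodesic foliation (Definition \ref{d:tr}). The principal symbol embeds $\gr\cA$ in $\cK$.

(ii) If the structure is real-analytic, then for germs at $o$ we have
\[
\cA\cong H^0(Z,\cD_Z^{1/2}),\qquad \cK_k\cong H^0(Z,S^kTZ).
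\]
The first isomorphism is one of filtered algebras, and it is compatible with principal symbols.
\end{theorem}

In the flat case $Z$ is a neighbourhood of a line in $\mathbb P^2$. Sections extend to $\mathbb P^2$ by Hartogs' theorem, and we recover the algebra of \cite{ss} as the differential operators on $\cO(-\frac32)$. The next theorem settles the question about order two raised in \cite{ss}. The natural operators $\cQ^\sigma$ and $\cO^v$, with symbols $\sigma\in S^2TM$ and $v\in TM$, are defined in Section \ref{s:two}.

\begin{theorem}\label{t:two}
There is a universal constant $c_0\ne0$ with the following property. On any smooth projective surface, the symmetries of order at most two are, modulo trivial ones, exactly the operators $\cQ^\sigma+\cO^v+f$ with
\[
\Phi_2(\sigma)=0,\qquad\Phi_1(v)=0,\qquad\nabla_af=c_0Y_{abc}\sigma^{bc}.
\]
Thus $\sigma\in\cK_2$ is the symbol of a symmetry if and only if the one-form $Y_{abc}\sigma^{bc}$ is exact.
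\end{theorem}

In the next two theorems $\cA$ and $\cK$ refer to germs at a point, and the projective structure is given by the equation of its geodesics. The first concerns the non-flat model with the largest number of projective vector fields, namely three, cf.\ \cite{bmm}.

\begin{theorem}\label{t:sub}
For $y''=(xy'-y)^3$, the algebra $\cA$ is generated by first order operators $L_1,L_2,L_3$ and second order operators $B_1,B_2,B_3$. With $\Omega=\sum L_i^2$, its defining relations are
\begin{gather*}
[L_i,L_j]=\ii\epsilon_{ijk}L_k,\qquad[L_i,B_j]=\ii\epsilon_{ijk}B_k,\qquad
[B_i,B_j]=-\ii\epsilon_{ijk}(2\Omega+\tfrac78)L_k,\\
\sum L_iB_i=0,\qquad\sum B_i^2=\Omega^2+\tfrac{23}{8}\Omega+\tfrac{225}{256}.
\end{gather*}
Moreover, $\gr\cA=\cK$ and $\dim\cK_k\sim k^3/4$. In particular, $\cA$ has the same Gelfand--Kirillov dimension as the flat algebra, and it is not generated by first order symmetries.
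\end{theorem}

\begin{theorem}\label{t:par}
Let $m\ge2$ be an integer and let $a_1,a_2,a_3$ be distinct real numbers. Put $\kappa(x)=\sum_i(x-a_i)^{-1}$ and $u=y+\kappa(x)$, and consider
\begin{equation}\label{e:ode}
u\,y''=(m+1)(y')^2+\kappa'y',\qquad x\neq a_i,\quad u\ne0.
\end{equation}
Then $\cK$ is the polynomial ring on the two tensors
\[
\sigma_1=u^{-1}\pa_x\pa_y^{m-1},\qquad\sigma_2=\pa_y^m-mx\sigma_1 .
\]
If $m$ is odd, $\cA$ is a polynomial ring on two operators of order $m$. If $m$ is even, $\cA=\C$.
\end{theorem}

So the flat correspondence between symbols and symmetries can fail in every positive order at once. Finally, the same description extends Eastwood's theorem in dimension four to a large class of curved manifolds.

\begin{theorem}\label{t:asd}
Let $M$ be a connected anti-self-dual Riemannian four-manifold with twistor space $Z$. The algebra of higher symmetries of its Yamabe operator, modulo trivial ones, is isomorphic as a filtered algebra to $H^0(Z,\cD^{1/2}_Z)$.
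\end{theorem}

\section{Symplectic spinors and projective geometry}

\subsection{Symplectic spinors}

The algebra $W$ is generated by the $\gamma^a$, subject to $[\gamma^a,\gamma^b]=2\omega^{ab}$. It is the sum of the subbundles $W_j\cong S^jTM$ spanned by symmetrized products of $j$ generators. The parity of $j$ gives a grading $\cR=\cR^{\rm ev}\oplus\cR^{\rm odd}$. In a symplectic frame, $\cR=W\otimes\cD_M$ and the connection form takes values in $W_2$.

The definition of $\cA$ involves only the algebra $\cR$, so we may choose a convenient representation. Let $\pi^a$ be the fibre coordinates on $T_\C M$ and $E$ the Euler field. Let $\cH_\lambda$ denote the locally defined functions homogeneous of degree $\lambda$ in $\pi$. Put
\begin{equation}\label{e:rep}
\gamma^a=\pi^a:\cH_{-3/2}\to\cH_{-1/2},\qquad
\gamma^a=4\omega^{ab}\frac{\pa}{\pa\pi^b}:\cH_{-1/2}\to\cH_{-3/2}.
\end{equation}
In a frame with $\omega^{12}=1$, the commutator $[\gamma^1,\gamma^2]$ is $-4E$ on $\cH_{-1/2}$ and $4(E+2)$ on $\cH_{-3/2}$. Both equal $2$, so this is a representation of $W$.

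On both summands $\gamma^{(a}\gamma^{b)}$ acts as the linear vector field $4\pi^{(a}\omega^{b)c}\pa/\pa\pi^c$. Since the spinor connection makes $\gamma^a$ parallel, it becomes the horizontal lift of $\nabla$ to $T_\C M$.

\subsection{Projective geometry and the geodesic spray}\label{s:spray}

Let $\tau:F\to M$ be the bundle of complex lines in $T_\C M$. Over a domain with coordinates $(x,y)$ it is covered by two charts, with fibre coordinates $p=\pi^2/\pi^1$ and $1/p$. On each chart we admit functions polynomial in the fibre coordinate with smooth coefficients, and we compute direct images with this cover. Identities between such functions can be tested for real $p$.

Let $X=\pi^a\nabla_a$ be the geodesic spray. If the geodesics satisfy $y''=A(x,y,y')$, its direction on $F$ is spanned by $X_0=\pa_x+p\pa_y+A\pa_p$. The spray preserves the volume form $\mathrm{vol}$ induced by $\omega$ on $TM$. Hence it preserves the two-form $\Theta=\iota_X\iota_E\mathrm{vol}$, which is homogeneous of degree $3$. For $\omega=h\,dx\wedge dy$ we have
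\[
\Theta=\pm h^2(\pi^1)^3(dy-p\,dx)\wedge(dp-A\,dx).
\]
Thus $f\mapsto f\Theta^{1/2}$ identifies $\cH_{-3/2}$ with the half-forms transverse to the geodesic foliation, and $X$ with the Lie derivative. Explicitly, for $f=h^{-1}(\pi^1)^{-3/2}\psi$,
\begin{equation}\label{e:X}
Xf=h^{-1}(\pi^1)^{-1/2}\,\cX\psi,\qquad \cX=\pa_x+p\pa_y+A\pa_p+\tfrac12A_p .
\end{equation}

After lowering its indices, a section $\sigma$ of $S^kTM$ is a polynomial in $\pi$. We use $\Phi_k$ in its usual form, as the $k$-th symmetric power of the Jacobi operator. So its solutions along a geodesic are the sums of products of $k$ Jacobi fields. With $\Rho=\Rho_{ab}\pi^a\pi^b$,
\[
\Phi_1=X^2+\Rho,\qquad\Phi_2=X^3+4\Rho X+2(X\Rho).
\]

\begin{lemma}\label{l:K}
The sections of $S^k(TF/X_0)$ invariant along the geodesic foliation correspond bijectively to $\cK_k$. Such a section $s=\sum_j s_j\pa_y^{k-j}\pa_p^j$ is locally determined by $s_0$, and it corresponds to the tensor $\sigma$ with $s_0=\sigma(dy-p\,dx)$.
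\end{lemma}

\begin{proof}
With $s_{-1}=s_{k+1}=0$, invariance reads
\[
(j+1)s_{j+1}=X_0s_j-jA_ps_j-(k-j+1)A_ys_{j-1},\qquad0\le j\le k.
\]
So $s_0$ determines $s$, and the last equation is an ordinary differential equation of order $k+1$ for $s_0$. For $k=1$ it is the Jacobi equation. Along a geodesic, the invariant sections of degree $k$ are polynomials in those of degree one. So in general we get the $k$-th symmetric power of the Jacobi equation.

Intrinsically, $s_0$ is the image of $s$ modulo the vertical bundle. It is a section of $\cO(k)$, and therefore comes from a unique $\sigma$. Conversely, for $\sigma\in\cK_k$ the recursion defines $s$ in both charts.
\end{proof}

\begin{lemma}\label{l:fin}
Let $c$ be a vector of Laurent polynomials in $p$, with exponents in a fixed finite range and coefficients depending on $(x,y)$. Consider a system which expresses $(\pa_x+p\pa_y)c$ linearly through the undifferentiated coefficients of $c$. On a connected domain its solution space is finite dimensional. If the system is analytic, its solutions are analytic and continue along every path in the complex domain of the system.
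\end{lemma}

\begin{proof}
We may assume $c=\sum_{r=0}^Nc_rp^r$. Modulo terms of lower order,
\[
\pa_xc_0\equiv0,\qquad\pa_xc_r\equiv-\pa_yc_{r-1},\qquad\pa_yc_N\equiv0 .
\]
Hence $\pa_x^{r+1}c_r\equiv0\equiv\pa_y^{N-r+1}c_r$, and every derivative of order $N+1$ is expressed through lower ones. The $N$-jet of a solution is therefore parallel for a linear connection, which is analytic if the system is. The claims follow by parallel transport and the identity theorem.
\end{proof}

In particular, the spaces $\cK_k$ are finite dimensional.

\subsection{The symplectic Dirac operator as a spray}

For $\lambda,\mu\in\{-\frac12,-\frac32\}$, let $\cD_{\lambda,\mu}$ be the sheaf on $F$ of differential operators from $\cH_\lambda$ to $\cH_\mu$. It is globally defined because $\mu-\lambda$ is an integer.

\begin{proposition}\label{p:loc}
We have $R^1\tau_*\cD_{\lambda,\mu}=0$. The representation \eqref{e:rep} gives isomorphisms
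\[
\cR^{\rm ev}\cong\tau_*\cD_{\lambda,\lambda},\qquad\cR^{\rm odd}\cong\tau_*\cD_{\lambda,\mu}\quad(\lambda\ne\mu),
\]
compatible with composition. In $\tau_*\cD_{-3/2,-1/2}$ the operator $\Dir$ becomes $X$.
\end{proposition}

\begin{proof}
Filter $\cD_{\lambda,\mu}$ by the horizontal order $i$ and then by the vertical order $j$. The quotients are $\tau^*S^iTM\otimes\cO(r)$ with $r=2j+\mu-\lambda\ge-1$. They have no first cohomology along the fibres.

A symmetrized product of $r$ generators has vertical order $j$. Its vertical symbol is a non-zero multiple of $\pi^{a_1}\cdots\pi^{a_r}$, because the vertical symbol of $\omega^{ab}\pa/\pa\pi^b$ is proportional to $\pi^a$. These monomials form a basis of $H^0(\mathbb P^1,\cO(r))$. So the maps are bijective on the associated graded objects. The last claim is immediate from \eqref{e:rep}.
\end{proof}

\begin{definition}\label{d:tr}
Put $\cN=\cD_{-3/2,-3/2}/\cD_{-1/2,-3/2}X$. A \emph{transverse operator} is a section of $\cN$ over $F$ whose local representatives $P$ satisfy $XP\in\cD_{-1/2,-1/2}X$.
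\end{definition}

By \eqref{e:X}, a section of $\cN$ has in the first chart a unique representative
\begin{equation}\label{e:P}
P=\sum c_{ij}(x,y,p)\,\pa_y^i\pa_p^j .
\end{equation}
The commutator $[\cX,P]$ does not involve $\pa_x$. Hence $P$ is transverse exactly when $[\cX,P]=0$. This is a system of the type considered in Lemma \ref{l:fin}.

\section{Symbols and construction of higher symmetries}

\subsection{Symmetries of arbitrary order}

We write $\equiv$ for congruence modulo $\cR\Dir$. The symbol algebra of $\cR$ is $W\otimes S(TM)$, whose fibres have no zero divisors. So the symbols of trivial operators are the left multiples of $\gamma(\xi)=\gamma^a\xi_a$. The following lemma is essentially in \cite[Section 4]{ss}. We include the proof to show that flatness is not needed.

\begin{lemma}\label{l:sym}
Let $U\in\cR$ have order at most $k$, and let $\Dir U$ be congruent to an operator of order at most $k$. Then $U$ is congruent to an operator of order at most $k$ whose symbol of degree $k$ is scalar, that is, lies in $S^kTM$. This scalar symbol is unique. Every odd symmetry is trivial.
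\end{lemma}

\begin{proof}
Let $C_{j,k}\subset W_j\otimes S^kTM$ be the Cartan component. By the Clebsch--Gordan formula and induction on $j$, the sum $\bigoplus_jC_{j,k}$ is a complement to the multiples of $\gamma(\xi)$. We may thus assume that the symbol $s$ of $U$ lies in this sum.

The symbol of degree $k+1$ of $[\Dir,U]$ is $[\gamma(\xi),s]$. By hypothesis it is a multiple of $\gamma(\xi)$. For a vector $v$ we have
\[
[\gamma(\xi),\gamma(v)^j\xi(v)^k]=\pm2j\,\gamma(v)^{j-1}\xi(v)^{k+1}.
\]
So the commutator maps $C_{j,k}$ isomorphically onto $C_{j-1,k+1}$ when $j\ge1$. It follows that $s\in C_{0,k}$.

If $U$ is an odd symmetry, this forces $s=0$, and we conclude by induction on the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Right multiplication by $X$ gives exact sequences
\begin{gather*}
0\to\cD_{-1/2,-3/2}\to\cD_{-3/2,-3/2}\to\cN\to0,\\
0\to\cD_{-1/2,-1/2}\to\cD_{-3/2,-1/2}\to\cN'\to0,
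\end{gather*}
the second of which defines $\cN'$. Proposition \ref{p:loc} yields
\[
\tau_*\cN=\cR^{\rm ev}/\cR^{\rm odd}\Dir,\qquad\tau_*\cN'=\cR^{\rm odd}/\cR^{\rm ev}\Dir .
\]
Left multiplication by $X$, from $\cN$ to $\cN'$, corresponds to left multiplication by $\Dir$. The kernel of the former consists of the transverse operators. The kernel of the latter is the even part of $\cA$, which is all of $\cA$ by Lemma \ref{l:sym}. The identification respects composition.

We now compare orders. Let a symmetry have order $k$ and scalar symbol $\sigma\ne0$. Its representative \eqref{e:P} is $\sigma(dy-p\,dx)\pa_y^k$ plus terms of lower degree in $\pa_y$. Let $l\geq k$ be the total order of $P$. The part of order $l$ is an invariant section of $S^l(TF/X_0)$. By Lemma \ref{l:K}, its coefficient of $\pa_y^l$ is non-zero. Hence $l=k$ and $\sigma\in\cK_k$. This proves (i).

In the analytic case, Lemma \ref{l:fin} shows that transverse operators extend holomorphically to a complex neighbourhood of the fibre $F_o$. Conversely, a holomorphic section of $\cN$ near the compact curve $F_o$ has coefficients polynomial in $p$.

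An operator \eqref{e:P} commuting with $\cX$ is determined by its restriction to a transversal $x=\mathrm{const}$, and this restriction is locally arbitrary. So the sheaf of holomorphic transverse operators is the inverse image of $\cD^{1/2}_Z$ under the projection $F\to Z$. This projection maps $F_o$ isomorphically onto the curve of geodesics through $o$, which gives the first isomorphism in (ii). The second follows in the same way from Lemma \ref{l:K}.
\end{proof}

\subsection{Symmetries of order two}\label{s:two}

We use the following result of \cite[Section 3.3]{ss}. For $\sigma\in S^kTM$ there are even operators $\cO^\sigma,\bar\cO^\sigma$ with symbol $\sigma$ such that, on every projectively flat surface,
\begin{equation}\label{e:ss}
\Dir\cO^\sigma-\bar\cO^\sigma\Dir=\langle\Phi_k\sigma\rangle .
\end{equation}
Here $\langle\Phi_k\sigma\rangle\in W_{2k+1}$ is a fixed non-zero multiple of the contraction of $\Phi_k\sigma$ with $2k+1$ gamma matrices. The operators are given by universal formulas of weight $k$, where $\nabla$ has weight $1$ and $\Rho_{ab}$ has weight $2$.

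For $k\le2$ we use the same formulas on a curved surface. Let $*$ be the linear anti-automorphism of $\cR$ which fixes functions and satisfies
\[
(\gamma^a)^*=\ii\gamma^a,\qquad\nabla_v^*=-\nabla_v-\nabla_av^a .
\]
It is an involution on $\cR^{\rm ev}$, and $\Dir^*=-\ii\Dir$. For $k=2$ put $\cQ^\sigma=\frac12\bigl(\cO^\sigma+(\bar\cO^\sigma)^*\bigr)$.

\begin{proof}[Proof of Theorem \ref{t:two}]
On a curved surface, the difference of the two sides of \eqref{e:ss} is a universal expression of weight $k+1\le3$, linear in $\sigma$. Write it using symmetrized derivatives. Its coefficients then involve only $\Rho_{ab}$, $\nabla_{(a}\Rho_{bc)}$ and $Y_{abc}$.

A projective change of a flat connection gives the first two tensors arbitrary values at a point. So by \eqref{e:ss} only terms containing $Y$ remain. These have weight $3$, and \eqref{e:ss} therefore holds on every surface when $k=1$.

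For $k=2$ the remainder is an $\fsl_2$-equivariant function of $Y\otimes\sigma\in S^1\otimes S^2=S^3\oplus S^1$. Thus
\[
\Dir\cO^\sigma-\bar\cO^\sigma\Dir=\langle\Phi_2\sigma\rangle+R_3-c_0Y_{abc}\sigma^{bc}\gamma^a,\qquad R_3\in W_3,
\]
for a universal constant $c_0$. Applying $-\ii\,*$ turns the left side into $\Dir(\bar\cO^\sigma)^*-(\cO^\sigma)^*\Dir$. On the right it fixes $W_1$ and $W_5$ and changes the sign of $W_3$. Averaging the two identities removes $R_3$, and we obtain
\begin{equation}\label{e:two}
\Dir(\cQ^\sigma+\cO^v+f)\equiv\langle\Phi_2\sigma\rangle+\langle\Phi_1v\rangle+(\nabla_af-c_0Y_{abc}\sigma^{bc})\gamma^a .
\end{equation}

The right side of \eqref{e:two} has order zero. Three successive applications of Lemma \ref{l:sym} therefore show that every symmetry of order at most two is congruent to some $\cQ^\sigma+\cO^v+f$. An operator of order zero is trivial only if it vanishes. The three terms in \eqref{e:two} lie in $W_5$, $W_3$ and $W_1$, so they must vanish separately.

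If $c_0$ were zero, every element of $\cK_2$ would be the symbol of a symmetry. This contradicts Theorem \ref{t:par} for $m=2$, whose proof below does not use the present theorem.
\end{proof}

\section{Algebras of higher symmetries on curved surfaces}

\subsection{The submaximal surface}

\begin{proof}[Proof of Theorem \ref{t:sub}]
By Lemma \ref{l:fin} the algebra of germs does not depend on the point, so take $o=(1,0)$.

\emph{The twistor space.} The equation is $SL_2$-invariant. Its geodesics are the conics $q(x,y)=1$, where $q$ is a quadratic form of determinant one, and the lines through the origin. The forms make up the complex sphere $S=SL_2/T$, with $T$ a maximal torus. The lines make up a curve $\Gamma\subset Z$. The map $Z\setminus\Gamma\to S$ is locally biholomorphic.

Let $r\pm\rho$ be the roots of $q$ in the variable $y/x$. The conic through $o$ with slope $p$ has $q=(x-y/p)^2+y^2$, with roots $p/(1\pm\ii p)$. So $\rho$ vanishes to order two along $\Gamma$, while $r$ restricts to a coordinate on $\Gamma$. Hence $Z$ has local coordinates $(z,r)$ near $\Gamma$ with $\rho=z^2$.

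\emph{The generators.} Choose linear coordinates $q_i$ on $S$ with $\sum q_i^2=1$. Let $L_i$ be the rotation operators, normalized so that $\Omega=\ell(\ell+1)$ on spherical harmonics of degree $\ell$. The $q_i$ span the same space as $\rho^{-1}$, $r\rho^{-1}$ and $(r^2-\rho^2)\rho^{-1}$, and $\Omega=\rho^2(\pa_\rho^2-\pa_r^2)$.

We trivialize half-forms using the invariant area form
\[
\rho^{-2}d\rho\wedge dr=2z^{-3}dz\wedge dr .
\]
The half-forms holomorphic along $\Gamma$ then correspond to the functions $z^{3/2}\psi$ with $\psi$ holomorphic. Put
\[
B_i=\tfrac12(\Omega q_i+q_i\Omega)-\tfrac1{16}q_i .
\]
The combination of the $B_i$ belonging to the function $\rho^{-1}$ is
\[
\rho^{-1}(\rho\pa_\rho-\tfrac34)(\rho\pa_\rho-\tfrac54)-\rho\,\pa_r^2 .
\]
It acts on $\psi$ as $\frac14\pa_z^2-z^2\pa_r^2$, so it is holomorphic on $Z$. The other combinations are its iterated commutators with the $L_i$. By Theorem \ref{t:main}, all $L_i$ and $B_i$ belong to $\cA$.

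\emph{The relations.} We check them on spherical harmonics, on which differential operators act faithfully. Write $q=q^++q^-$, where $q^\pm$ changes the degree by $\pm1$. In degree $\ell$ we have the standard identities
\[
q^-\!\cdot q^+=\frac{\ell+1}{2\ell+1},\qquad q^+\!\cdot q^-=\frac{\ell}{2\ell+1},\qquad q^+\!\times q^-=-q^-\!\times q^+=\frac{\ii L}{2\ell+1},
\]
and $q^\pm\cdot q^\pm=0=q^\pm\times q^\pm$. Also $B=a(\ell+1)q^++a(\ell)q^-$, where $a(n)=n^2-\frac1{16}$. Therefore
\[
B\times B=-\ii\bigl(a(\ell)+a(\ell+1)\bigr)L,\qquad
B\cdot B=\frac{(\ell+1)a(\ell+1)^2+\ell\,a(\ell)^2}{2\ell+1}.
\]
These are the stated expressions in $\Omega$. The remaining relations follow from equivariance and from $L\cdot q=0$.

\emph{Completeness.} The space $\cK_k$ is a finite dimensional $\fsl_2$-module of local sections of $S^kTS$. Since $SL_2$ is simply connected and $T$ is connected, Frobenius reciprocity extends these to algebraic sections on $S$. So every element of $\cK$ is a regular function on
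\[
T^*S=\{(q,L):q\cdot q=1,\ q\cdot L=0\}.
\]
The symbols $L$ and $B=(L\cdot L)q$ map $T^*S$ to the subscheme
\[
\cV=\{(L,B)\in\C^6: L\cdot B=0,\ B\cdot B=(L\cdot L)^2\}.
\]
This map is an isomorphism over the complement of $D=\cV\cap\{L\cdot L=0\}$. The set $D$ consists of the pairs of collinear null vectors, so it is irreducible of dimension three. At the points of $D$ with $B\ne0$, the two equations of $\cV$ have independent differentials. Thus $\cV$ is a four-dimensional complete intersection which is smooth in codimension one. It is therefore a normal variety.

The map $(L,B)$ sends the divisor $z=0$ of $T^*Z$ into $D$. On this divisor its components include, up to linear combinations, the independent functions $\xi_r$, $r\xi_r$ and $\xi_z^2$, where $\xi_z,\xi_r$ are the momenta. So the divisor dominates $D$. An element of $\cK$ is regular on $\cV\setminus D$ and holomorphic along $z=0$, hence it has no pole along $D$. By normality, $\cK=\C[\cV]$.

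The generators of $\C[\cV]$ are symbols of symmetries, so $\gr\cA=\cK$. The abstract algebra defined by our relations therefore maps onto $\cA$. Its associated graded algebra is a quotient of $\C[\cV]$, so this map is an isomorphism. Finally, the Hilbert series of $\C[\cV]$ is
\[
\frac{(1-s^3)(1-s^4)}{(1-s)^3(1-s^2)^3},
\]
which gives $\dim\cK_k\sim k^3/4$.
\end{proof}

Cubic relations of this kind go back to Higgs' work \cite{hig} on the Kepler problem on a sphere.

\subsection{Hidden symmetries and their obstruction}

\begin{proof}[Proof of Theorem \ref{t:par}]
\emph{Step 1: a multivalued vector field on $Z$.} The function $t=x+u/(mp)$ is a first integral of \eqref{e:ode}. We use it as the fibre coordinate on $F$. In the coordinates $(x,y,t)$, the geodesic foliation is spanned by $m(t-x)\pa_x+u\pa_y$. This field commutes with
\[
V=(t-x)^{-1/m}\pa_y .
\]
So $V$ is a multivalued vector field on $Z$ with $Vt=0$. It is holomorphic away from $t=x$ and $t=\infty$. At $t=\infty$ the field $t^{1/m}V$ is holomorphic and non-zero.

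Near $t=x$, expand $\kappa(x)=\sum\kappa_j(t)(x-t)^j$ and put
\[
g=-\sum_j\frac{\kappa_j(t)}{mj+1}(x-t)^j,\qquad v=(t-x)(y-g)^m .
\]
Then $m(t-x)g_x=g+\kappa$, so $v$ is a first integral. As $y-g=u\neq0$ at $t=x$, the pair $(t,v)$ is a coordinate system on $Z$ there. In these coordinates
\begin{equation}\label{e:V}
V=mv^{1-1/m}\pa_v .
\end{equation}
Hence $V^m$ and $tV^m$ are holomorphic tensors on $Z$. Under Lemma \ref{l:K} they correspond to $-m\sigma_1$ and $\sigma_2$.

\emph{Step 2: meromorphic tensors.} We claim that a non-zero section of $S^kTZ$ with poles only along $t=x$ and $t=\infty$ has the form $b(t)V^k$, where $b$ is a polynomial and $m$ divides $k$.

The coefficients of such a section are Laurent polynomials in $p$. Let $\mathcal E$ be the space of these sections with exponents in a fixed range. By Lemma \ref{l:fin}, it is finite dimensional, and it is preserved by continuation along loops in the complex domain $x\ne a_i$, $u\ne0$.

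Let $x_0$ be the $x$-coordinate of $o$. Choose a disc containing $x_0,a_1,a_2,a_3$, and restrict $t$ to a disc $\Delta$ disjoint from it. A second first integral is
\[
w=(t-x)^{1/m}y-\frac1m\int_{x_0}^x\kappa(s)(t-s)^{1/m-1}ds,
\]
and $V=\pa_w$. Keep $x$ in a small disc around $x_0$. The submersion $(t,w)$ maps the set $u\ne0$ onto $\Delta\times\C$, and each fibre is a disc minus a discrete set. The loop around $u=0$ can be drawn inside a fibre, because geodesics cross $u=0$ transversally where $\kappa'\ne0$. Thus the elements of $\mathcal E$ are single-valued holomorphic tensors on $\Delta\times\C$.

Regard them as polynomials in the momenta $\alpha,\beta$ dual to $t,w$. Continuation around $x=a_i$ acts on $\mathcal E$ by the commuting substitutions
\[
T_i:(w,\alpha)\mapsto(w+c_i,\alpha-c_i'\beta),\qquad c_i(t)=-\tfrac{2\pi\ii}{m}(t-a_i)^{1/m-1}.
\]
The $c_i$ have different branch points. So they are linearly independent over $\C(t)$, and so are the $1/c_i$. For all but countably many $t$, the numbers $c_i(t)$ generate a non-discrete subgroup of $\C$. Hence a meromorphic function on $\Delta\times\C$ with these three periods is independent of $w$. We use this in three stages.

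(a) \emph{The $T_i$ are unipotent on $\mathcal E$.} Take a common eigenvector, with eigenvalues $\mu_i$. Let $\phi$ be the coefficient of its highest power of $\alpha$. Then $\phi(t,w+c_i)=\mu_i\phi(t,w)$. So $\phi_w/\phi$ is a function $\lambda(t)$, and $e^{\lambda c_i}=\mu_i$. Each $\lambda c_i$ is therefore constant, which forces $\lambda=0$ and $\mu_i=1$.

(b) \emph{A holomorphic tensor fixed by all $T_i$ depends only on $t$ and $\beta$.} Write it as
\[
\phi\,\alpha^j\beta^{k-j}+\psi\,\alpha^{j-1}\beta^{k-j+1}+\cdots,\qquad\phi\ne0 .
\]
Then $\phi=\phi(t)$. If $j\ge1$, we also have $\psi(t,w+c_i)-\psi(t,w)=jc_i'\phi$. So $\psi_w$ is independent of $w$, and $\psi_wc_i=jc_i'\phi$. This is impossible, since $c_i'/c_i=(1/m-1)/(t-a_i)$ depends on $i$.

A fixed element of $\mathcal E$ is thus of the form $b(t)V^k$. Here $b(t)(t-x)^{-k/m}$ is a Laurent polynomial in $t-x$ for each $x$ near $x_0$. Comparing two values of $x$, we see that either $b=0$, or $m$ divides $k$ and $b$ is a polynomial.

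(c) \emph{Every element of $\mathcal E$ is fixed.} Otherwise, by (a), there is a non-fixed $s\in\mathcal E$ for which all $T_is-s$ are fixed. By (b), $T_is-s=f_i(t)\beta^k$ with polynomials $f_i$. Then $\pa_ws$ and $\pa_\alpha s$ are fixed, and (b) gives
\[
s=b_1(t)w\beta^k+b_2(t)\alpha\beta^{k-1}+b_3(t)\beta^k .
\]
Hence $f_i/c_i=b_1-b_2c_i'/c_i$ for $i=1,2,3$. Eliminating $b_1$ and $b_2$ gives a relation $\sum r_if_i/c_i=0$ with non-zero rational functions $r_i$. So all $f_i$ vanish, a contradiction. This proves the claim.

The tensor $b(t)V^{nm}$ is holomorphic at $t=\infty$ exactly when $\deg b\le n$. Therefore $\cK=\C[V^m,tV^m]$.

\emph{Step 3: the operators.} Let $\cL$ be the Lie derivative of half-forms along $V$. It commutes with $t$. The operators $\cL^m$ and $t\cL^m$ are single-valued, and holomorphic except possibly along $v=0$. By \eqref{e:V}, in the frame $(dt\wedge dv)^{1/2}$ we have
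\begin{equation}\label{e:L}
\cL^k=m^kv^{-k/m}\prod_{j=0}^{k-1}\Bigl(v\pa_v+\frac{m-1-2j}{2m}\Bigr).
\end{equation}

Let $m$ be odd and $k=m$. The factor with $j=(m-1)/2$ is $v\pa_v$, and it cancels the pole. So $\cL^m$ and $t\cL^m$ are commuting elements of $\cA$ whose symbols freely generate $\cK$. By Theorem \ref{t:main}, $\cA=\C[\cL^m,t\cL^m]$.

Let $m$ be even and $P\in\cA$. Applying Step 2 to successive principal symbols, we get $P=\sum_nb_n(t)\cL^{nm}$ with polynomials $b_n$. By \eqref{e:L}, $P$ maps the half-form $(dt\wedge dv)^{1/2}$ to its multiple by
\[
\sum_ne_nb_n(t)v^{-n},\qquad e_n=\prod_{j=0}^{nm-1}\frac{m-1-2j}{2}\neq0 .
\]
This must be holomorphic, so $b_n=0$ for $n\ge1$. Finally, $b_0$ is holomorphic at $t=\infty$, hence constant.
\end{proof}

\section{Higher symmetries on anti-self-dual manifolds}\label{s:asd}

We recall the following facts from \cite{ahs,hi1}. An anti-self-dual conformal structure is real-analytic. We work locally with an analytic metric in the class, and denote its Yamabe operator by $\Box$.

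The twistor lines have normal bundle $N\cong\cO(1)^{\oplus2}$. Their deformations $C_x$ are parametrized by a complexification $M_\C$, and $T_xM_\C=H^0(C_x,N)$. A covector is null exactly when it factors through evaluation at a point of $C_x$.

Let $F\subset M_\C\times Z$ be the incidence manifold, with projections $\tau$ and $\nu$. There is an isomorphism $\delta$ from $\nu^*K_Z^{1/2}$ to the bundle $\Omega^1_\tau$ of relative one-forms with the following property. The germs of solutions of $\Box$ at $x$ are exactly the integrals $\oint\delta f$, where $f$ is a holomorphic half-form near a circle in $C_x$.

\begin{proof}[Proof of Theorem \ref{t:asd}]
\emph{Analyticity.} Modulo trivial operators, a smooth symmetry is a sum of terms $\sigma_j\nabla^j$ with trace-free symmetric tensors $\sigma_j$. The symmetry condition expresses the conformal Killing operator of $\sigma_j$ through the $\sigma_i$ with $i>j$, by differential operators with analytic coefficients. The conformal Killing operator has injective symbol. By descending induction and elliptic regularity, all $\sigma_j$ are analytic. We may therefore work holomorphically.

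\emph{The bimodule.} Let $\cB$ be the sheaf on $F$ of differential operators from $\nu^{-1}K_Z^{1/2}$ to $\Omega^1_\tau$, modulo the operators of the form $d_\tau\circ R$. Here $R$ is function-valued, and it is determined by $d_\tau\circ R$, so these operators contribute nothing to contour integrals.

The sheaf $\cD_Z^{1/2}$ acts on $\cB$ from the right by composition. Vector fields on $M_\C$ act from the left by the Lie derivative along any lift. The lift is irrelevant, since a vertical field produces an exact form. The two actions commute.

Choose coordinates $(\lambda,z^1,z^2)$ on $Z$ in which the lines are graphs $z=\phi(x,\lambda)$. Integrating by parts, we represent each section of $\cB$ uniquely as
\[
f\mapsto\bigl(b(x,\lambda,\pa_z)f\bigr)\big|_{z=\phi}\,d\lambda,
\]
where $b(x,\lambda,\eta)$ is polynomial in $\eta$. The degree in $\eta$ filters $\cB$, with quotients $S^kN$. An operator $U$ on $M_\C$ acts by $b\mapsto e^{-\eta\cdot\phi}U(e^{\eta\cdot\phi}b)$. The section $\delta$ is represented by a nowhere vanishing function $\delta_0(x,\lambda)$.

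Consider the map $U\mapsto U\delta$ from $\cD_{M_\C}$ to $\tau_*\cB$. On symbols it is the map $S^kH^0(N)\to H^0(S^kN)$. This is onto, and its kernel consists of the multiples of the inverse metric. So $U\mapsto U\delta$ is onto in each filtration degree, and $\Box\delta=U_1\delta$ for some $U_1$ of order at most one. Then $U_1$ annihilates all the contour integrals. Solutions of $\Box$ have arbitrary one-jets, so $U_1=0$.

Thus $\Box\delta=0$, and induction on the order gives
\[
\cD_{M_\C}/\cD_{M_\C}\Box\cong\tau_*\cB .
\]
Consequently, the symmetries are the sections of $\cB$ along whole lines which are annihilated by $\Box$.

\emph{The kernel of $\Box$.} We show that, locally on $F$, these sections are exactly the $\delta P$ with $P\in\nu^{-1}\cD^{1/2}_Z$. Certainly $\Box\delta P=0$. Conversely, let $\Box b=0$, and let $\delta_0\beta$ be the leading part of $b$, of degree $k$ in $\eta$. Since $\Box\delta=0$, the part of $\Box b$ of degree $k+1$ gives
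\[
\Xi\beta=0,\qquad\text{where }\ \Xi=\nabla^a(\eta\cdot\phi)\nabla_a .
\]

A section of $N$ is determined by its one-jet at a point. So, for fixed $\lambda$, the functions $z=\phi$ and $z'=\pa_\lambda\phi$ are coordinates on $M_\C$. The covector $d(\eta\cdot\phi)$ is null for all $\eta$ and $\lambda$. Differentiating this identity in $\eta$ and in $\lambda$ gives $\Xi z=0$ and $\Xi(\eta\cdot z')=0$. For $\eta\neq0$, the field $\Xi$ is therefore a non-zero multiple of
\[
\eta_1\frac{\pa}{\pa z'^2}-\eta_2\frac{\pa}{\pa z'^1}.
\]
So $\Xi\beta=0$ is the Killing tensor equation in the flat $z'$-plane. Its solutions of degree $k$ are the homogeneous polynomials of degree $k$ in the three algebraically independent functions $\eta_1$, $\eta_2$ and $\eta\cdot z'$.

On the other hand, let $P$ have principal symbol $s(\lambda,z;\eta_0,\eta)$. Integration by parts shows that $\delta P$ has leading part $\delta_0\,s(\lambda,z;-\eta\cdot z',\eta)$. Hence $P\mapsto\delta P$ is injective and preserves the order. Moreover, we can subtract some $\delta P$ from $b$ to lower its degree. The claim follows by induction.

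The equation $U\delta=\delta P$ now gives a filtered bijection between symmetries $U$ and sections $P$ of $\nu^{-1}\cD_Z^{1/2}$ along whole lines. It is multiplicative, because
\[
U_1U_2\delta=U_1\delta P_2=\delta P_1P_2 .
\]
It is conformally invariant, so the local bijections glue. Since $\nu$ maps $\tau^{-1}(M)$ homeomorphically onto $Z$, the theorem follows.
\end{proof}

For the round sphere $Z=\mathbb P^3$, and we recover Eastwood's algebra in dimension four. For the Fubini--Study metric, $Z$ is the flag manifold of $SL_3$. By \cite{bb}, the symmetry algebra is then the quotient of $U(\fsl_3)$ by the ideal generated by the kernel of the most singular central character.

\section{Comments and open questions}

Theorems \ref{t:main} and \ref{t:asd} place the obstruction to lifting a symbol of degree $k$ in the first cohomology of $Z$, with coefficients in the operators of order less than $k$. In Theorem \ref{t:two} it is represented by the one-form $Y_{abc}\sigma^{bc}$. Tensorial formulas for the obstructions in higher orders would be useful.

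We have not listed all surfaces whose symmetry algebra is not generated by projective vector fields. Such a list must involve free functions, because the construction of $\cL^m$ and $t\cL^m$ for odd $m$ works for every analytic $\kappa$. A more accessible problem may be to find all surfaces for which $\cA$ has Gelfand--Kirillov dimension four.

It would also be interesting to find a Riemannian anti-self-dual metric with the behaviour of Theorem \ref{t:par}. Curved symplectic manifolds of dimension at least four are not treated here, since the representation \eqref{e:rep} is special to surfaces.

\end{document}
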